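# The square-root law for phase-type distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase-type distributions and their time-changed versions are used because they are dense. We determine how many phases a given accuracy costs. The basis is a general fact about Markov chains: on the time interval $[1,2]$, the law of any $n$-state chain is reproduced to accuracy $\varepsilon\le 1/n$ by a linear system of dimension $O(\sqrt{n\log(1/\varepsilon)})$. Nothing is assumed about the rates or the transition graph, and the bound is sharp. We deduce the exact order of the metric entropy of the phase-type class. We then show that the optimal worst-case error for heavy-tailed densities of smoothness $s$ has exact order $(n\log n)^{-s/2}$. Finally, unrestricted phase-type maximum likelihood attains the minimax rate up to logarithms, and remains consistent with almost $N^2$ phases for $N$ observations.

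## 1. Introduction

A *sub-generator* is a real square matrix $T$ with nonnegative off-diagonal entries and $T\mathbf 1\le0$. Let $\mathrm{PH}_n$ be the set of densities $\mu e^{tT}(-T\mathbf 1)$ on $(0,\infty)$, where $\mu$ is a probability row vector and $T$ is an invertible $n\times n$ sub-generator. Let $E_d$ be the set of functions $ue^{tA}w$ with $u,A,w$ real and $A$ of size at most $d$. The probability densities in $E_d$ are the *matrix-exponential* densities of order at most $d$.

A *clock* is a $C^1$ bijection $\Lambda$ of $(0,\infty)$ with $\Lambda'>0$. Albrecher and Bladt [1] introduced the inhomogeneous classes
$$\mathrm{IPH}_n(\Lambda)=\{\Lambda'\cdot(g\circ\Lambda):g\in \mathrm{PH}_n\}$$
as parsimonious models for heavy tails. They showed denseness and fitted the models by maximum likelihood, choosing $n$ by experiment. This leaves two basic questions, even for $\Lambda(t)=t$. How many phases are needed? How many can be fitted to $N$ observations?

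### Previous results

*Restrictions imposed by $n$.* Aldous and Shepp [2] proved that the squared coefficient of variation on $\mathrm{PH}_n$ is at least $1/n$. Yao [15] proved O'Cinneide's conjecture that $f(t)/t^{n-1}$ is nonincreasing. By Dmitriev and Dynkin [7], the eigenvalues of an $n$-state generator satisfy $|\mathrm{Im}\,\lambda|\le\cot(\pi/n)|\mathrm{Re}\,\lambda|$.

*Matrix-exponential laws.* Battagliola and Peralta [3] showed that the least squared coefficient of variation of a matrix-exponential law of order $d$ with real spectrum is asymptotic to $\pi^2/d^2$. This is a quadratic saving over phase-type laws for one target, the point mass.

*Approximation and estimation.* Nguyen [11], building on the Szász–Mirakjan theory, gives Erlang mixtures with error $O(n^{-s/2})$ on compact sets for Hölder exponents $s\le1$. Bochkina and Rousseau [4] approximate smooth densities with polynomial tails by gamma mixtures and obtain nearly minimax Bayesian rates.

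I know of no matching lower bound, sharp entropy estimate or minimax likelihood theory for the full class $\mathrm{PH}_n$. The obstacle is feedback. The variance bound suggests that $n$ phases cannot resolve details finer than $n^{-1/2}$, but this is false. A directed $n$-cycle with rates $n^2$ has an eigenvalue close to $-2\pi^2+2\pi i n$, so it oscillates at frequency of order $n$ throughout $[1,2]$. We show that a chain cannot support many such modes.

### New results

Constants $c,C>0$ may change from line to line. In Theorems 1 and 2 they are absolute.

**Theorem 1 (square-root law).** Let $0<a<b$, $R=b/a\ge2$ and $0<\varepsilon\le\frac12$. There is an integer
$$d\le C\log R\,\sqrt{n\log(nR/\varepsilon)}$$
for which (a) and (b) hold.

(a) For every $n\times n$ sub-generator $T$ and probability vector $\mu$, there are real matrices $u,A,B$ of sizes $1\times d$, $d\times d$, $d\times n$ with
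$$\|\mu e^{tT}-ue^{tA}B\|_1\le\varepsilon\qquad(a\le t\le b).$$

(b) For every $f\in\mathrm{PH}_n$ there is $\varphi\in E_d$ with $|f-\varphi|\le\varepsilon/b$ on $[a,b]$.

Moreover:

(c) If $f\in\mathrm{PH}_n$ has mass at most $\varepsilon$ outside $[a,b]$, then $f$ is within $C\varepsilon$ in $L^1(0,\infty)$ of a matrix-exponential probability density of order at most $C\sqrt n\log^{3/2}(nR/\varepsilon)$.

Let $H_n(\varepsilon)$ be the logarithm of the least number of sets of diameter at most $\varepsilon$, in the supremum norm on $[1,2]$, that cover $\mathrm{PH}_n$.

**Theorem 2 (entropy and sharpness).** For $n\ge2$ and $\varepsilon\le1/n$,
$$H_n(\varepsilon)\le C\sqrt n\,\log^{3/2}(1/\varepsilon).$$
For large $n$ and $e^{-n/3}\le\varepsilon\le1/n$, the reverse inequality holds with $c$ in place of $C$. In the same range, Theorem 1(a) on $[1,2]$ requires $d\ge c\sqrt{n\log(1/\varepsilon)}$.

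So although $\mathrm{PH}_n$ is a family of dimension $2n-1$, only about $\sqrt{n\log n}$ dimensions are visible on $[1,2]$ at polynomial accuracy.

For $s>0$ put $\ell=\lceil s\rceil-1$. The $C^s$ norm controls the derivatives of orders $0,\dots,\ell$ and the $(s-\ell)$-Hölder seminorm of the last one. Fix $s,\alpha,M>0$. Let $\mathcal F$ be the class of positive densities $f$ on $(0,\infty)$ for which $\rho(x)=e^xf(e^x)$ satisfies
$$\rho(x)\le Me^{-\alpha|x|},\qquad \|\log\rho-\log\rho(x)\|_{C^s[x,x+1]}\le M\qquad(x\in\mathbb R).$$
We take $M$ so large that $\rho_0(x)=\alpha/(\pi\cosh\alpha x)$ satisfies these conditions with $M/2$. All members of $\mathcal F$ are heavy-tailed. For suitable $\alpha,M$, the class contains any given Pareto (Lomax), Burr or log-logistic density.

Call a smooth clock *regular* if, for $\psi(x)=\Lambda(e^x)$, each derivative of positive order of $\log\psi'$ is bounded, and $\psi/\psi'\le C(1+|x|)^\kappa$ for some $\kappa$. Examples are $t$, $\log(1+t/\beta)$ and $t^\beta$. They give the phase-type class and the matrix-Pareto and matrix-Weibull classes of [1]. In the next two theorems, constants depend on $s,\alpha,M$ and the clocks.

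**Theorem 3 (optimal approximation).** For all large $n$ the following hold.

(a) Let $\Lambda$ be regular. For each $f\in\mathcal F$ there is $g\in\mathrm{IPH}_n(\Lambda)$, generated by a mixture of Erlang laws, with
$$h(f,g):=\|\sqrt f-\sqrt g\|_2\le C(n\log n)^{-s/2}.$$

(b) Let $\Lambda_\theta$ be clocks, jointly $C^1$ in $(\theta,t)$, with $\theta$ in a compact finite-dimensional box. There is $f\in\mathcal F$, depending on $n$, such that for all $\theta$ and all $g\in\mathrm{IPH}_n(\Lambda_\theta)$,
$$\|f-g\|_1\ge c\,(n\log n)^{-s/2}.$$

Since $\|f-g\|_1\le2h(f,g)$, the number of phases needed for accuracy $\varepsilon$ on $\mathcal F$, in total variation or Hellinger distance, has exact order
$$\frac{\varepsilon^{-2/s}}{\log(1/\varepsilon)}.$$
Neither feedback nor a fitted parametric clock improves this order. This is a worst-case statement. It does not contradict the benefit of a good clock for a particular target, or for relative accuracy far in the tail.

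**Theorem 4 (maximum likelihood).** Let $\Lambda$ be regular, $N$ large and $\log^2N\le n\le N^2$. Given $N$ independent observations from $f$, let $\hat f\in\mathrm{IPH}_n(\Lambda)$ be any measurable estimator whose log-likelihood is within $1$ of the supremum over $\mathrm{IPH}_n(\Lambda)$. Then
$$\sup_{f\in\mathcal F}\mathbb E\,h^2(\hat f,f)\le C\Big(\frac{\log N}{n^{s}}+\frac{\sqrt n\,\log^{5/2}N}{N}\Big).$$

No penalty or bound on the rates is imposed. The choice $n\asymp N^{2/(2s+1)}$ gives the minimax rate $N^{-2s/(2s+1)}$ up to a logarithmic factor. (The minimax lower bound is the standard application of Assouad's lemma [13] to the family (10) below.) Every choice $n\asymp N^\gamma$ with $0<\gamma<2$ is consistent.

All four theorems rest on the singular-value inequality of the next section.

## 2. A singular-value inequality for Markov semigroups

Let $Q$ be an $n\times n$ sub-generator, and let $m$ be a strictly positive row vector with $mQ\le0$. Matrices act on row vectors, with the Hilbert norm
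$$\|v\|^2=\sum_i v_i^2/m_i.$$
Write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values.

**Theorem 5.** The semigroup $e^{tQ}$ is contractive. For $t>0$ and $1\le k\le n$,
$$\Big(\prod_{j=1}^k\sigma_j(tQe^{tQ})\Big)^{1/k}\le\frac{en}{2k}.$$

*Proof.* Put $\Delta=\operatorname{diag}(m)$ and $L=-\Delta Q$. This matrix has nonpositive off-diagonal entries and nonnegative row and column sums. By replacing $Q$ with $Q-\eta I$ and letting $\eta\downarrow0$, we may assume the sums are positive. Then $L+L^\top$ is positive definite by diagonal dominance.

In orthonormal coordinates, $-Q$ becomes $G=\Delta^{-1/2}L\Delta^{-1/2}$. Its symmetric part $D$ is positive definite, which gives contractivity. Write
$$G=D^{1/2}(I+W)D^{1/2},$$
where $W$ is real and skew-symmetric, with eigenvalues $iw_j$ and $|w_1|\ge\dots\ge|w_n|$.

*Step 1: the skew part.* Suppose a matrix has off-diagonal entries $-z_{ij}$ and row sums $z_{i0}$. The matrix-tree theorem [6] says that its determinant is the sum, over spanning trees on $\{0,\dots,n\}$ directed towards $0$, of the products of the edge weights $z_{ij}$. The determinant is therefore increasing in these weights when they are nonnegative.

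For $0<z\le1$, the weights of $(1+z)L+(1-z)L^\top$ are nonnegative and at most those of $(1+z)(L+L^\top)$. Hence
$$\prod_{j=1}^n(1+z^2w_j^2)^{1/2}=\det(I+zW)=\frac{\det((1+z)L+(1-z)L^\top)}{\det(L+L^\top)}\le(1+z)^n.\tag{1}$$
The singular values of the normal matrix $I+W$ are $(1+w_j^2)^{1/2}\le z^{-1}(1+z^2w_j^2)^{1/2}$. Taking $z=k/n$ gives
$$\prod_{j\le k}\sigma_j(I+W)\le(en/k)^k.\tag{2}$$

*Step 2: averaging over time.* Let $U,V$ be $n\times k$ matrices with orthonormal columns. Set
$$X_u=D^{1/2}e^{-uG^\top}U,\qquad Y_u=D^{1/2}e^{-uG}V.$$
For the Frobenius norm, $\frac d{du}\|e^{-uG}V\|_F^2=-2\|Y_u\|_F^2$. Thus $\int_0^\infty\|Y_u\|_F^2\,du\le k/2$, and likewise for $X_u$.

For every $u\in[0,t]$ we have $U^\top Ge^{-tG}V=X_u^\top(I+W)Y_{t-u}$. Apply (2), and the arithmetic–geometric mean inequality to the squared singular values of $X_u$ and $Y_{t-u}$:
$$|\det(U^\top Ge^{-tG}V)|^{1/k}\le\frac{en}k\cdot\frac{\|X_u\|_F\|Y_{t-u}\|_F}{k}.$$
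Integrating over $u\in[0,t]$ and using Cauchy–Schwarz gives
$$t\,|\det(U^\top Ge^{-tG}V)|^{1/k}\le \frac{en}{2k}.$$
The maximum of this determinant over $U,V$ is the product of the $k$ largest singular values of $Ge^{-tG}$. ∎

The recent preprint [16] appears to apply the matrix-tree theorem to related spectral questions. I have not compared it in detail and claim no priority for (1) itself.

The product of the $k$ largest singular values is submultiplicative, being the norm of the $k$th exterior power. Applying Theorem 5 at time $t/J$ therefore gives, for every integer $J\ge1$,
$$\sigma_k(Q^Je^{tQ})\le\Big(\frac{enJ}{2kt}\Big)^J.\tag{3}$$

## 3. Proof of the square-root law

An operator $A$ is *dissipative* if $\langle vA,v\rangle\le0$ for all $v$. In that case $e^{tA}$ is a contraction for $t\ge0$.

**Proposition 6.** Let $Q,m$ be as in Section 2, and let $x(t)=ve^{tQ}$ with $\|v\|\le1$. Let $a>0$, $R\ge2$ and $0<\eta\le\frac12$. There are a subspace $V$, a dissipative operator $A$ on $V$, and $y\in V$ with $\|y\|\le1$, such that
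$$\dim V\le C\log R\sqrt{n\log(nR/\eta)},\qquad \|A\|\le \frac{CRn^2}{a\eta},$$
$$\|x(t)-ye^{(t-a)A}\|\le\eta\qquad(a\le t\le Ra).$$

*Proof.* Rescale time so that $a=1$, and put $J=\lceil2\log(7Rn^2/\eta)\rceil$. We first construct $V$ with
$$\operatorname{dist}(x(t),V)\le e^{-J}\qquad(1\le t\le R).\tag{4}$$
If $J>n$, take the whole space. Otherwise put $k=\lceil\sqrt{nJ}\rceil$ and $q=\lceil e^3n/k\rceil$.

Consider an interval $[\tau,2\tau]$. On it, $x^{(J)}(t)=x(t-\tau)Q^Je^{\tau Q}$. By (3), this derivative stays within $(enJ/(2k\tau))^J$ of a fixed subspace $V_0$ of dimension less than $k$.

Divide $[\tau,2\tau]$ into $q$ equal pieces. Adjoin to $V_0$ the vectors $x,x',\dots,x^{(J-1)}$ at the left endpoint of each piece. By Taylor's formula with integral remainder, the distance from $x(t)$ to the resulting space is at most
$$\frac{(\tau/q)^J}{J!}\Big(\frac{enJ}{2k\tau}\Big)^J\le\Big(\frac{e^2n}{2kq}\Big)^J\le e^{-J}.$$
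The dimension is at most $k+qJ\le C\sqrt{nJ}$. Summing these spaces over $\lceil\log_2R\rceil$ dyadic intervals gives (4).

Let $\Pi$ be the orthogonal projection onto $V$. Set
$$\delta=e^{-J/2},\qquad H=\frac{e^{\delta Q}-I}{\delta},\qquad A=\Pi H\Pi,\qquad y=x(1)\Pi.$$
Both $H$ and $A$ are dissipative, with norm at most $2/\delta$. By (3), $\|x''(t)\|\le e^2n^2$ for $t\ge1$. Therefore the residual
$$(x\Pi)'-x\Pi A=(x'-xH)\Pi+(x-x\Pi)H\Pi$$
has norm at most $e^2n^2\delta/2+2e^{-J}/\delta\le6n^2\delta$ on $[1,R]$. Duhamel's formula and (4) bound the total error by $7Rn^2\delta\le\eta$. ∎

To apply this to an arbitrary initial law, we need a pointwise bound of a type familiar for exponential sums (compare [5]).

**Lemma 7.** If $\varphi\in E_n$ and $t>0$, then $|\varphi(t)|\le\frac nt\int_0^{2t}|\varphi|$.

*Proof.* The translates of $\varphi$ span a space of analytic functions of dimension at most $n$. Give it the norm $\int_0^t|\cdot|$. Choose an Auerbach basis $(\varphi_i)$, so that the basis vectors and the coordinate functionals all have norm one. At some $u\in[0,t]$ we have $\sum_i|\varphi_i(u)|\le n/t$. Evaluation at $u$ thus has norm at most $n/t$. Apply this to $\varphi(\cdot+t-u)$. ∎

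In particular,
$$tf(t)\le n\qquad(f\in\mathrm{PH}_n).\tag{5}$$

**Proof of Theorem 1.** Delete the states that cannot be reached from $\mu$. Put
$$Q=T-I,\qquad p(t)=\mu e^{tQ},\qquad m=\int_0^\infty p(t)\,dt.$$
Then $m>0$, $mQ=-\mu\le0$ and $m\mathbf 1\le1$. The last inequality gives $\|v\|_1\le\|v\|$ for all $v$. Lemma 7 gives $p_i(t)\le nm_i/t$, and hence $\|p(t)\|^2\le n/t$.

The curve $x=-pT=-p'-p$ is another orbit of $e^{tQ}$. In the phase-type case, $x(t)\mathbf 1=e^{-t}f(t)$. Using (3) with $k=1$ at time $t/2$,
$$\|x(t)\|\le C(1+n/t)^{3/2},\qquad\|x'(t)\|\le C(1+n/t)^{5/2}.\tag{6}$$

For (a) and (b), rescale time at the outset so that $b=1$. Apply Proposition 6 on $[a/2,1-a/2]$ to the normalized vectors $p(a/2)$ and $x(a/2)$, respectively. Their norms are at most $C(nR)^{3/2}$, so the accuracy $\eta=c\varepsilon(nR)^{-3/2}$ suffices. Multiplying by $e^t\le e$ replaces $A$ by $A+I$ and proves both assertions.

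For (c), rescale instead so that $b=\varepsilon$ and $a=\varepsilon/R$. Put
$$F(t)=e^{-t}f(t),\qquad\tau=\varepsilon(a/n)^3,\qquad f_1(t)=e^{-t}F(t+\tau).$$
First, $\|f-e^{-t}F\|_1\le3\varepsilon$. On $[0,a/2]$, both $f_1$ and $e^{-t}F$ have mass at most $\varepsilon$. On $[a/2,\infty)$ they differ by at most $C\tau(n/a)^{5/2}e^{-t}$, by (6). Thus $\|f-f_1\|_1\le C\varepsilon$.

Let $K=\max(1,\|x(\tau/2)\|)$ and $t_*=2\log(2K/\varepsilon)$. Apply Proposition 6 to $x(\tau/2)/K$ on $[\tau/2,\tau/2+t_*]$, with accuracy $\varepsilon/K$. This gives $\varphi\in E_d$ with $d\le C\sqrt n\log^{3/2}(nR/\varepsilon)$. The error $|\varphi(t)-F(t+\tau)|$ is at most $\varepsilon$ for $t\le t_*$. By contractivity it is at most $2K$ for all $t\ge0$. It is therefore always at most $\varepsilon e^{t/2}$.

Consequently $g=e^{-t}\varphi+\varepsilon e^{-t/2}\in E_{d+1}$ satisfies
$$0\le f_1\le g\le f_1+2\varepsilon e^{-t/2}.$$
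Normalizing $g$ proves (c). ∎

## 4. Proof of Theorem 2

**Upper bound.** Put $\eta=c\varepsilon^3$ and let $f\in\mathrm{PH}_n$. By Proposition 6 and (6), $e^{-t}f(t)$ is within $\eta$ on $[1,2]$ of a function $ue^{(t-1)A}w$. Here $A$ is a dissipative $d\times d$ matrix, and
$$d\le\min\big(n,C\sqrt{n\log(1/\eta)}\big),\qquad\|A\|\le\eta^{-C},\qquad|u|\,|w|\le Cn^{3/2}.$$
The function $\Phi(t)=ue^{t(A-I)}w$ has $L^2(0,\infty)$ norm at most $Cn^{3/2}$. Its Laplace transform is a strictly proper rational function with denominator $\prod_{j\le d}(z+z_j)$, where $\mathrm{Re}\,z_j\ge1$ and $|z_j|\le\eta^{-C}$. Expand it in the Takenaka–Malmquist system
$$e_j(z)=\frac{\sqrt{2\,\mathrm{Re}\,z_j}}{z+z_j}\prod_{i<j}\frac{z-\bar z_i}{z+z_i},\qquad1\le j\le d.$$
This system is orthonormal on the imaginary axis, so the coefficients are bounded by $Cn^{3/2}$.

Move each $z_i$ by at most $\delta$ within $\mathrm{Re}\,z\ge1$. On the imaginary axis, each unimodular factor changes by at most $2\delta$, and the first factor changes by at most $C\delta$ in $L^2$. So $e_j$ changes by at most $Cd\delta$ in $L^2$. Rounding the poles and coefficients to a grid of mesh $\eta^{C}$ therefore determines $\Phi$ to within $\eta$ in $L^2$.

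This partitions $\mathrm{PH}_n$ into at most $\exp(C\sqrt n\log^{3/2}(1/\eta))$ classes of $L^2[1,2]$ diameter at most $C\eta$. By (6), $|f'|\le Cn^{5/2}\le C\varepsilon^{-5/2}$ on $[1,2]$. Two densities that differ by more than $\varepsilon$ at a point of $[1,2]$ thus have $L^2[1,2]$ distance at least $c'\varepsilon^{11/4}$. If $c$ is small enough, each class has supremum diameter at most $\varepsilon$.

**Lower bounds.** Write $P_k(u)=e^{-u}u^k/k!$. Then $\lambda P_k(\lambda t)$ is the Erlang density with shape $k+1$ and rate $\lambda$. A mixture of such densities, with a common rate and shapes at most $n$, belongs to $\mathrm{PH}_n$. We use the identity
$$\sum_{k\ge0}(1+i\xi/\lambda)^kP_k(\lambda t)=e^{i\xi t}.\tag{7}$$

Put $L=\log(1/\varepsilon)\le n/3$, $\lambda=n/8$ and $D=\lfloor c_0\sqrt{nL}\rfloor$. Let $r_j(k)=\mathrm{Re}(1+2\pi ij/\lambda)^k$ for $0\le j\le D$. For small $c_0$ we have $D\le n$ and $|r_j(k)|\le e^{Lk/(8n)}$. For $t\in[1,2]$ and large $n$,
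$$\sum_{k\ge n-1}e^{k/8}P_k(\lambda t)\le e^{-7(n-1)/8+(e-1)n/4}\le e^{-n/3}\le\varepsilon.$$
Hence
$$\Big|\sum_{k\le n-2}r_j(k)P_k(\lambda t)-\cos2\pi jt\Big|\le\varepsilon\qquad(1\le t\le2).\tag{8}$$

The $P_k(\lambda t)$ with $k<n$ are the state probabilities of an $n$-state pure birth chain, killed on leaving its last state. Suppose Theorem 1(a) holds for this chain with dimension $d$. By (8), the $D$ orthogonal functions $\cos2\pi jt$, $1\le j\le D$, all lie within $2\varepsilon^{7/8}$ of a $d$-dimensional subspace of $L^2[1,2]$. Taking the trace of the projection onto that subspace gives $d\ge D/2$.

For the entropy, take $v$ in the Euclidean unit ball of $\mathbb R^D$. Give $\lambda P_k(\lambda t)$, for $k\le n-2$, the weight
$$\frac1{2n}\Big(1+\varepsilon^{3/4}\sum_{j=1}^Dv_jr_j(k)\Big).$$
The inner sum has modulus at most $\sqrt D\,\varepsilon^{-1/8}\le\varepsilon^{-5/8}$, so the weights lie in $[0,1/n]$. Give the remaining mass to one exponential phase, so fast that its density is at most $\varepsilon$ on $[1,2]$. By (8), the resulting element of $\mathrm{PH}_n$ equals
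$$\tfrac1{16}\Big(1+\varepsilon^{3/4}\sum_{j=1}^Dv_j\cos2\pi jt\Big)+O(\varepsilon)$$
on $[1,2]$. If two such densities are within $\varepsilon$, then $|v-v'|\le C\varepsilon^{1/4}$. Comparing volumes gives $H_n(\varepsilon)\ge D\log(c\varepsilon^{-1/4})\ge c\sqrt n\,L^{3/2}$. ∎

## 5. Proof of Theorem 3(a)

Correcting a mixing distribution while keeping it positive is a known method [4, 10]. Here (7) permits exact correction up to frequency of order $\sqrt{m\log m}$, which produces the logarithmic gain. We use $h$ also for nonnegative functions whose mass is not one. Fix $p=\lceil8(s+2)\rceil$.

**Lemma 8.** Let $b\ge0$, $a(t)=((t-b)(b+1-t))_+$ and $F=ra^p$. Assume $r\ge1/K$ on $[b,b+1]$ and $\|r\|_{C^s[b,b+1]}\le K$. For $m\ge m_0(s,K)$ there is a nonnegative combination $G$ of Erlang densities, with a common rate and shapes at most $(b+2)^2m$, such that
$$h^2(F,G)\le C(s,K)\,(m\log m)^{-s}.$$

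*Proof.* Extend $r$ to $\mathbb R$ with $C^s$ norm at most $C$. Set
$$B=b+2,\quad\lambda=Bm,\quad\gamma=\min(s,1),\quad\delta=\gamma/8,\quad\omega^2=\tfrac\delta4m\log m.$$
For large $m$ we have $\sqrt m\le\omega\le\lambda/4$. Let $\chi$ be smooth, real, even, supported in $[-1,1]$, and equal to $1$ near $0$. Define $\varphi$ by $\hat\varphi(\xi)=\hat F(\xi)\chi(\xi/\omega)$. By (7),
$$\varphi(t)=\sum_{k\ge0}c_kP_k(\lambda t),\qquad c_k=\frac1{2\pi}\int\hat F(\xi)\chi(\xi/\omega)(1+i\xi/\lambda)^k\,d\xi\in\mathbb R.$$

*Smoothing error.* The function $a$ is $1$-Lipschitz. By Leibniz's rule, the Taylor polynomial of $F$ of degree $\ell$ at $t$ has error at most $C|y|^s(a(t)+|y|)^{p-\ell-1}$ at $t+y$. The inverse Fourier transform of $\chi$ is a Schwartz function of integral one whose moments of positive order vanish. Since $p-\ell-1\ge p/2$,
$$|\varphi-F|\le C\omega^{-s}\sqrt F+Cm^{-s-1}.\tag{9}$$

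*Coefficients with $k\le\lambda B$.* We have $|\log(1+w)-w|\le|w|^2$ for $|w|\le\frac12$. So for complex $|\zeta|\le2\omega$,
$$|(1+i\zeta/\lambda)^ke^{-i\zeta k/\lambda}|\le e^{4\omega^2/m}=m^\delta.$$
Define $V_k$ by $\hat V_k(\xi)=\chi(\xi/\omega)(1+i\xi/\lambda)^ke^{-i\xi k/\lambda}$. Then $\int V_k=1$ and $c_k=(F*V_k)(k/\lambda)$. Cauchy's estimates bound each derivative of $\hat V_k$, in the variable $\xi/\omega$, by a constant times $m^\delta$. Hence
$$\int|y|^q|V_k(y)|\,dy\le C_qm^\delta\omega^{-q}\qquad(q\ge0).$$
Also $|F(x-y)-F(x)|\le C(|y|^\gamma a(x)^p+|y|a(x)^{p-1}+|y|^p)$. With $x=k/\lambda$ this gives
$$|c_k-F(x)|\le Cm^\delta\big(m^{-\gamma/2}a(x)^p+m^{-1/2}a(x)^{p-1}+m^{-p/2}\big).$$

Call $k$ *retained* if $a(k/\lambda)\ge m^{-1/8}$. For retained $k$ the right side is $o(a(x)^p)$ uniformly, so $0\le c_k\le C$. For every other $k\le\lambda B$ we get $|c_k|\le Cm^{\delta-p/8}\le Cm^{-s-1}$.

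*Coefficients with $k>\lambda B$.* We always have $|c_k|\le C\omega e^{k\omega^2/(2\lambda^2)}$. Let $t\in[b,b+1]$, and let $Y$ be Poisson with mean $\lambda t\le\lambda(B-1)$. Then $\mathbb Ee^{Y\omega^2/\lambda^2}\le m$. The Poisson tail bound gives $\mathbb P(Y>\lambda B)\le e^{-\lambda/(2B)}=e^{-m/2}$. By Cauchy–Schwarz, these terms contribute at most $C\omega\sqrt m\,e^{-m/4}$ to $\varphi(t)$.

*Conclusion.* Let $G(t)$ be the sum of $c_kP_k(\lambda t)$ over retained $k$. Its shapes are at most $\lambda B=(b+2)^2m$. On $[b,b+1]$, estimate (9) holds with $G$ in place of $\varphi$. Since
$$(\sqrt G-\sqrt F)^2\le\min\big(|G-F|,\ |G-F|^2/F\big),$$
this interval contributes at most $C\omega^{-2s}+Cm^{-s-1}$ to $h^2$.

The Erlang weights $c_k/\lambda$ have bounded sum. Each retained Erlang law has its mean at distance at least $m^{-1/8}/2$ from the complement of $[b,b+1]$. Its central moment of order $2q$ is at most $C_q((k+1)/\lambda^2)^q\le C_qm^{-q}$. Markov's inequality with large $q$ shows that $G$ has mass $O(m^{-s-1})$ outside the interval. ∎

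Now let $X$ have density $f\in\mathcal F$. The distance $h$ is invariant under changes of variable. It therefore suffices to approximate the density $\tilde f$ of $\Lambda(X)$ from $\mathrm{PH}_n$. This density satisfies $\tilde f(\psi(x))=\rho(x)/\psi'(x)$.

For $j\in\mathbb Z$ put $t_j=\psi(j)$ and $l_j=t_{j+1}-t_{j-1}\asymp\psi'(j)$. Define
$$a_j(t)=\frac{((t-t_{j-1})(t_{j+1}-t))_+}{l_j^2},\qquad F_j=\tilde f\,\frac{a_j^p}{\sum_ia_i^p},$$
so that $\tilde f=\sum_jF_j$.

Adjacent gaps $t_{j+1}-t_j$ are comparable, so $\sum_ia_i^p\ge c$. On $[t_{j-1},t_{j+1}]$, in the variable $t/l_j$, this sum has bounded $C^{p-1}$ norm, and $\psi^{-1}$ has bounded derivatives of each positive order. These bounds are uniform in $j$. After this rescaling, $F_j$ is thus $\rho(j)$ times a function of the kind in Lemma 8, with a uniform $K$ and with
$$b_j=t_{j-1}/l_j\le C(1+|j|)^\kappa.$$

Put $m_j=cne^{-\alpha|j|/(4s)}$, with $c$ so small that $\sum_j(b_j+2)^2m_j\le n$. Take $G_j$ from Lemma 8 if $m_j\ge\sqrt n$, and put $G_j=0$ otherwise. The discarded $F_j$ have total mass $O(n^{-2s})$. By Cauchy–Schwarz, $h^2$ is subadditive, so
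$$h^2\Big(\tilde f,\sum_jG_j\Big)\le C(n\log n)^{-s}\sum_je^{-3\alpha|j|/4}+Cn^{-2s}\le C(n\log n)^{-s}.$$
Normalizing $\sum_jG_j$ at most doubles $h$. Numbers of phases add under mixing, so the result lies in $\mathrm{PH}_n$. ∎

## 6. Proof of Theorem 3(b)

A direct comparison of entropies would lose a logarithm. We avoid this with the next lemma, which adapts the dimension-counting method of Rónyai, Babai and Ganapathy [12] to approximate sign patterns.

**Lemma 9.** Let $1\le d,r\le S$. Consider real sequences $y_0,\dots,y_{S-1}$ that satisfy some real recurrence
$$y_i=a_1y_{i-1}+\dots+a_dy_{i-d}\qquad(i\ge d).$$
Fix affine functions $z_1,\dots,z_r$ of such a sequence. At most $(5S/d)^{3d}\,2^{r/2}$ vectors $v\in\{\pm1\}^r$ satisfy $\sum_j|z_j(y)-v_j|\le r/20$ for some such $y$.

*Proof.* Give $a_k$ weight $k$. By induction, $y_i$ is a polynomial that is linear in $y_0,\dots,y_{d-1}$ and has weighted degree at most $i$ in the $a_k$. Every multilinear polynomial in $z_1,\dots,z_r$ thus has degree at most $S$ in the initial values, and weighted degree at most $S^2$ in the $a_k$. Such polynomials span a space of dimension at most
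$$\binom{S+d}{d}\frac{(S^2+d^2)^d}{(d!)^2}\le(5S/d)^{3d}=:\Gamma.$$
The second factor is the volume of the simplex $\{x\ge0:\sum_kkx_k\le S^2+d^2\}$. That simplex contains a disjoint unit cube for each admissible monomial in the $a_k$.

Let $\mathcal U$ be the set of sign vectors of those $z(y)$ that lie within $\ell^1$ distance $r/20$ of $\{\pm1\}^r$, with $\operatorname{sign}0=1$. For each $u\in\mathcal U$ choose one such vector $z^u$. Define a square matrix by
$$B_{u,u'}=\prod_{j=1}^r\frac{1+u'_jz^u_j}{2}\qquad(u,u'\in\mathcal U).$$
Its columns are evaluations of multilinear polynomials, so $\operatorname{rank}B\le\Gamma$. Since $\sum_j\big||z^u_j|-1\big|\le r/20$,
$$B_{u,u}=\prod_j\frac{1+|z_j^u|}2\ge2^{-r/20},\qquad\sum_{u'}|B_{u,u'}|\le\prod_j\max(1,|z^u_j|)\le e^{r/20}.$$
So $B$ has at most $\Gamma$ nonzero eigenvalues, each of modulus at most $e^{r/20}$. Taking the trace gives $|\mathcal U|\le\Gamma(2e)^{r/20}\le\Gamma\,2^{0.13r}$.

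Each $v$ in the statement differs from some $u\in\mathcal U$ in at most $r/20$ places. A Hamming ball of this radius has at most $2^{0.29r}$ points, which proves the lemma. ∎

**The test densities.** Fix a smooth $\phi$ supported in $(0,1)$, with $\int\phi=0$ and $\phi=1$ on $[\frac14,\frac12]$. For $v\in\{\pm1\}^r$ put
$$\rho_v(x)=\rho_0(x)+c_1r^{-s}\sum_{j=1}^rv_j\,\phi(rx-j+1).\tag{10}$$
For small $c_1$, independent of $r$, all the densities $f_v(t)=\rho_v(\log t)/t$ belong to $\mathcal F$. We call $[(j-\frac34)/r,(j-\frac12)/r]$ the $j$th plateau.

Multiplying a clock by a constant does not change $\mathrm{IPH}_n$, so assume $\Lambda_\theta(1)=1$. On $[0,1]$ the functions $\psi_\theta(x)=\Lambda_\theta(e^x)$ are uniformly Lipschitz in $\theta$. For some $K\ge1$ they satisfy $1/K\le\psi_\theta'\le K$, so their values lie in $[1,1+K]$.

By Theorem 1(b), with $d=\lceil C\sqrt{n\log n}\rceil$, every member of $\mathrm{PH}_n$ is within $n^{-s-2}$ on $[1,1+K]$ of a member of $E_d$. Put
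$$r=K_2d,\qquad S=K_1r,\qquad K_1=\lceil8K^2\rceil,$$
where $K_2$ is a fixed integer so large that $(5K_1K_2)^3\le2^{K_2/4}$. For large $n$ we have $r\le n$. Divide $[1,1+K]$ into $S$ equal cells. Choose an $n^{-s-3}$-net of the parameter box with at most $n^C$ points.

**One net point.** Fix $\theta$ in the net. The image of the $j$th plateau under $\psi_\theta$ contains a whole cell, say cell $i_j$. Let $I_j$ be the preimage of that cell. Then
$$\int_{I_j}\rho_v=\beta_j+\gamma_jv_j,\qquad\gamma_j\ge cr^{-s-1},$$
where $\beta_j$ and $\gamma_j$ do not depend on $v$.

Suppose $g\in\mathrm{IPH}_n(\Lambda_{\theta'})$ with $|\theta'-\theta|\le n^{-s-3}$. Let $\tilde g\in\mathrm{PH}_n$ be its underlying density, and let $\varphi\in E_d$ approximate $\tilde g$ as above. The integrals $y_i$ of $\varphi$ over consecutive cells satisfy a recurrence of order $d$, by the Cayley–Hamilton theorem.

Under $g$, the probability that $\log X\in I_j$ is the integral of $\tilde g$ over $\psi_{\theta'}(I_j)$. By (5), it differs from $y_{i_j}$ by at most $Cn^{-s-2}$. Setting $z_j=(y_{i_j}-\beta_j)/\gamma_j$, we obtain
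$$\sum_j|z_j-v_j|\le Cr^{s+1}\big(\|f_v-g\|_1+rn^{-s-2}\big)\le Cr^{s+1}\|f_v-g\|_1+C.$$
For small $c_2$ and large $n$, this is at most $r/20$ whenever $\|f_v-g\|_1\le c_2r^{-s}$. By Lemma 9, at most $2^{3r/4}$ vectors $v$ admit such a pair $(\theta',g)$.

**All net points.** Since $r\ge\sqrt n$, we have $n^C2^{3r/4}<2^r$ for large $n$. So some $f_v$ has distance more than $c_2r^{-s}\ge c(n\log n)^{-s/2}$ from every member of every $\mathrm{IPH}_n(\Lambda_\theta)$. ∎

## 7. Proof of Theorem 4

We combine Theorems 2 and 3(a) with the usual likelihood-envelope argument (see [8, 9, 14]). Applying $\Lambda$ to the data preserves likelihood ratios and Hellinger distances. We may therefore work in $\mathrm{PH}_n$, where the likelihood is bounded by (5). Write $Z_i$ for the transformed observations and $f$ for their density.

*Truncation.* Regularity gives $c\psi'\le\psi\le C(1+|x|)^\kappa\psi'$, and $\log\psi'$ is Lipschitz. Hence $tf(t)\le C$ and $|\log\psi(x)|\le C(1+|x|)$. For a suitable constant $c_3$, the interval $W=[N^{-c_3},N^{c_3}]$ thus has probability at least $1-N^{-2}$.

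We condition on the whole sample lying in $W$, and replace $f$ by its normalized restriction to $W$. The excluded event has probability at most $1/N$, and the two densities have squared Hellinger distance at most $2N^{-2}$. So it suffices to prove the bound for this new $f$.

*A comparison density.* Take $g_1\in\mathrm{PH}_{\lfloor n/2\rfloor}$ from Theorem 3(a). Let $g_0$ be the equal mixture of the $O(\log N)$ exponential laws whose means are the powers of two in $W$. Then $tg_0(t)\ge c/\log N$ on $W$. The density
$$g=(1-1/N)g_1+g_0/N$$
belongs to $\mathrm{PH}_n$. It satisfies $f/g\le CN\log N$ and $h^2(f,g)\le C(n^{-s}+1/N)$. The elementary inequality $u\log u-u+1\le C(1+\log_+u)(\sqrt u-1)^2$ now gives
$$\mathrm{KL}(f,g):=\int f\log\frac fg\le C(n^{-s}+1/N)\log N.\tag{11}$$

*Envelopes.* The class $\mathrm{PH}_n$ is invariant under scaling. Apply Theorem 2 with $\varepsilon=N^{-3}$ on each of the $O(\log N)$ dyadic intervals that meet $W$. This partitions $\mathrm{PH}_n$ into at most $e^H$ classes, where
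$$H\le C\sqrt n\log^{5/2}N.$$
Let $u_j$ be the pointwise supremum of class $j$. Every member $q$ of that class satisfies $\int_W(u_j-q)\le CN^{-3}\log N\le N^{-2}$. Therefore
$$A_j:=\int_W\sqrt{u_jf}\le\int\sqrt{qf}+\frac1N=1-\tfrac12h^2(q,f)+\frac1N.$$

The random variable
$$Y=\sum_jA_j^{-N}\prod_{i=1}^N\sqrt{u_j(Z_i)/f(Z_i)}$$
has mean at most $e^H$. Keep only the term for the class containing $\hat f$, and compare the likelihood of $\hat f$ with that of $g$. This gives
$$\log Y\ge\frac N2h^2(\hat f,f)-\frac32+\frac12\sum_{i=1}^N\log\frac{g(Z_i)}{f(Z_i)}.$$
Jensen's inequality gives $\mathbb E\log Y\le H$, so
$$\mathbb E\,h^2(\hat f,f)\le\mathrm{KL}(f,g)+\frac{2H+3}{N}.$$
Together with (11), this proves the theorem. ∎
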